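# A short proof that Tawn–Molchanov processes realize all tail correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiebig, Strokorb and Schlather proved that, on any index set, every tail correlation function is realized by a Tawn–Molchanov max-stable process. They also determined the exact relation of these functions to binary processes. Their proof rests on two characterization theorems for completely alternating set functions. We prove the full theorem without either. The main observation is that Tawn–Molchanov processes have fixed margins and are defined by equations that survive weak limits, so their laws form a compact set.

## 1. The theorem

Let $T$ be a nonempty set. Processes are real-valued and indexed by $T$. The letters $A,L,M$ denote finite subsets of $T$, with $M\neq\emptyset$. We write $Z_A=\max_{t\in A}Z_t$ and $Z_\emptyset=0$. Closures refer to pointwise convergence.

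If $Z$ has identical margins with upper endpoint $\tau_{\rm up}$, its *tail correlation function* (TCF) is
$$\chi^Z(s,t)=\lim_{\tau\uparrow\tau_{\rm up}}P(Z_s>\tau\mid Z_t>\tau),$$
provided these limits exist.

A *binary process* is a $\{0,1\}$-valued process $Y$ with constant mean $p>0$. Its TCF is $\chi^Y(s,t)=P(Y_s=1\mid Y_t=1)$.

A process $X$ is *simple max-stable* if it has unit Fréchet margins, $P(X_t\le\tau)=e^{-1/\tau}$, and its distribution functions $F_M(x)=P(X_t\le x_t,\ t\in M)$ satisfy
$$F_M(nx)^n=F_M(x)\qquad(n\in\mathbb N,\ x\in(0,\infty)^M).\tag{1}$$
Then $F_M(x)>0$, since $F_M(nx)\to1$. By (1), $\tau\log P(X_A\le\tau)$ is constant over rational $\tau>0$, and hence over all $\tau>0$ by right continuity. So
$$P(X_A\le\tau)=e^{-\theta^X(A)/\tau}\tag{2}$$
defines the *extremal coefficient function* $\theta^X$. It is nondecreasing in $A$, with $\theta^X(\emptyset)=0$ and $\theta^X(\{t\})=1$. Let $\Theta$ be the set of all such functions and $\Theta_b$ the set of bounded ones. Put $\psi(\theta)(s,t)=2-\theta(\{s,t\})$.

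A simple max-stable process $X$ is a *Tawn–Molchanov (TM) process* if, for all $M$ and $x$,
$$-\log F_M(x)=\sum_{\emptyset\ne L\subset M}c_{L,M}(\theta^X)\max_{t\in L}\frac1{x_t},\tag{3}$$
where
$$c_{L,M}(\theta)=\sum_{I\subset L}(-1)^{|I|+1}\theta\big((M\setminus L)\cup I\big).$$

Let $\mathrm{TCF}$ be the set of all TCFs on $T\times T$. Its subsets $\mathrm{TCF}_\infty$, $\mathrm{MAX}$, $\mathrm{TM}$ and $\mathrm{BIN}$ come from processes that have $\tau_{\rm up}=\infty$, are simple max-stable, are TM, and are binary, respectively.

**Theorem** (Fiebig, Strokorb and Schlather [3, Theorem 10]).

(a) *For every $T$ we have $\mathrm{BIN}=\psi(\Theta_b)$ and*
$$\mathrm{TCF}=\mathrm{TCF}_\infty=\mathrm{MAX}=\mathrm{TM}=\psi(\Theta)=\overline{\mathrm{BIN}}^{\,\rm seq}=\overline{\mathrm{BIN}},$$
*where the last two sets are the sequential closure and the closure of $\mathrm{BIN}$.*

(b) *If $T$ is infinite, then $\mathrm{BIN}\subsetneq\mathrm{TCF}$.*

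(c) *If $T$ is finite, then $\mathrm{BIN}=\mathrm{TCF}$.*

In [3], a TM process is defined as any process satisfying (3) with some $\theta\in\Theta$ in place of $\theta^X$. Such a process is simple max-stable, because the right side of (3) is homogeneous of degree $-1$ and equals $1/x_t$ for $M=\{t\}$. The resulting class of TCFs lies between our $\mathrm{TM}$ and $\mathrm{MAX}$, so the theorem above covers that wording too.

## 2. Previous work and what is new

The only proof of the full theorem that I know is the one in [3]. It imports three results.

1. The theorem of Strokorb and Schlather [11, Lemma 4 and Theorem 8]: $\Theta$ consists exactly of the normalized completely alternating functions, and each is realized by a TM process. Its proof derives the alternation inequalities, builds max-linear vectors from the coefficients $c_{L,M}$, checks a consistency recursion, applies Kolmogorov's theorem, and recovers $\theta$ by Möbius inversion.
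2. The compactness of $\Theta$ [11, Corollary 14], deduced from that characterization and Tychonoff's theorem.
3. The Choquet-type theorem that characterizes the hitting functionals of $\{0,1\}$-valued processes by complete alternation [3, Example 3], used in both directions.

Other treatments cover different ground. For finite $T$, Embrechts, Hofert and Wang [2] independently gave a short proof that the TCFs of vectors with continuous margins form the set $\mathrm{BIN}$. Their realizing vectors are not max-stable. Janßen, Neblung and Stoev [4] connect binary vectors and TM models through regular variation, and Milek [6] treats signed tail coefficients by Möbius inversion. Both papers concern finite $T$. Molchanov and Strokorb [7] develop the analogue of TM processes for random sup-measures on locally compact spaces, again using complete alternation and Choquet's theorem.

**What is new** is a proof of the entire theorem, for arbitrary $T$, that needs none of 1–3. The earlier proof builds processes from abstract set functions, so it must first determine which set functions are admissible. Here we build processes from other processes, so positivity and consistency are automatic. Complete alternation never appears. The only combinatorics left is one line of inclusion–exclusion, which matches the coefficients in definition (3).

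The key is the order of the steps. Taking limits of binary processes directly loses the TCF when $p\to0$. We first absorb the factor $1/p$ into the rate of a Poisson process, which gives a TM process with unit Fréchet margins. After that, tightness supplies the limit.

The individual constructions have precedents. The series in Lemma 1 is that of de Haan [1] and Schlather [8], and its reciprocal is the Marshall–Olkin shock model [5]. Its link with TM processes appears in [7, 11], where it is derived after the characterization theorems. For finite $T$, the conditioning in Lemma 3 is the exceedance-set construction of [4]. The identity $\{\theta^Y\}=\Theta_b$ below is in [10]. The final chain of inclusions and the arguments for (b) and (c) follow [3].

## 3. The proof

We use two textbook facts.

**Poisson marking.** Let $\Gamma_1<\Gamma_2<\cdots$ be a Poisson process of rate $\lambda$ on $(0,\infty)$. Let $V_i\ge0$ be bounded i.i.d. variables independent of it. Then $\#\{i:\Gamma_i<V_i\}$ is Poisson with mean $\lambda EV_1$.

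**Selection.** Let $(Z^\alpha)$ be a net of processes such that, for each $t$, the laws of the $Z^\alpha_t$ are tight. Then a subnet converges in finite-dimensional distributions to some process.

To see the second fact, note that for each $M$ the laws of $Z^\alpha|_M$ are tight on $\mathbb R^M$, so they lie in a weakly compact set (Helly–Prokhorov). Tychonoff's theorem gives a subnet that converges for all $M$ at once. The limits are consistent because projections are continuous, so Kolmogorov's extension theorem applies.

For a binary process $Y$ with mean $p$, put
$$\theta^Y(A)=EY_A/p\le1/p.$$
For any process with identical margins and any $\tau<\tau_{\rm up}$,
$$P(Z_s>\tau\mid Z_t>\tau)=2-\frac{P(Z_{\{s,t\}}>\tau)}{P(Z_t>\tau)}.$$
Letting $\tau\uparrow\tau_{\rm up}$, and using (2) in the max-stable case, we obtain
$$\chi^Z=\psi(\theta^Z)\qquad\text{if $Z$ is binary or simple max-stable.}\tag{4}$$

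**Lemma 1.** *For every binary process $Y$ there is a TM process $X$ with $\theta^X=\theta^Y$.*

*Proof.* Let $Y^1,Y^2,\dots$ be independent copies of $Y$, and let $(\Gamma_i)$ be an independent Poisson process of rate $1/p$. Put $X_t=\max_i Y^i_t/\Gamma_i$. Then $X_t\le x_t$ for all $t\in M$ exactly when no $i$ satisfies $\Gamma_i<\max_{t\in M}Y^i_t/x_t$. Hence
$$-\log F_M(x)=\frac1p\,E\max_{t\in M}\frac{Y_t}{x_t}.\tag{5}$$
This shows that $X$ has unit Fréchet margins, satisfies (1), and has $\theta^X=\theta^Y$.

Let $S=\{t\in M:Y_t=1\}$. For $\emptyset\ne L\subset M$, inclusion–exclusion gives
$$P(S=L)=\sum_{I\subset L}(-1)^{|I|}\big(1-EY_{(M\setminus L)\cup I}\big)=p\,c_{L,M}(\theta^Y).$$
Splitting the expectation in (5) according to the value of $S$ gives (3). ∎

**Lemma 2.** *Every net $(X^\alpha)$ of TM processes has a subnet along which $\theta^{X^\alpha}\to\theta^X$ for some TM process $X$. In particular, by (4), the set $\mathrm{TM}$ is closed.*

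*Proof.* All margins are unit Fréchet, so a subnet converges to a process $X$ with the same margins. These margins are continuous, so the joint distribution functions converge at every point. Thus (1) passes to the limit, and $X$ is simple max-stable. In particular $F_M(x)>0$, so the logarithms converge too. Taking $x=(1,\dots,1)$ gives $\theta^{X^\alpha}\to\theta^X$. The sums in (3) are finite, so (3) also passes to the limit. ∎

**Lemma 3.** *Every $\theta\in\Theta_b$ equals $\theta^Y$ for some binary process $Y$.*

*Proof.* Let $\theta=\theta^X$ with $X$ simple max-stable, and let $\kappa=\sup\theta\in[1,\infty)$. Let $Y^{M,n}$ be the process $(\mathbf 1\{X_t>n\})_{t\in T}$ conditioned on $X_M>n$. Direct the pairs $(M,n)$ by letting both entries increase, so that $\theta(M)\to\kappa$. Any fixed $A$ is eventually contained in $M$, and then (2) gives
$$EY^{M,n}_A=\frac{1-e^{-\theta(A)/n}}{1-e^{-\theta(M)/n}}\longrightarrow\frac{\theta(A)}\kappa,$$
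since $n(1-e^{-u/n})\to u$ uniformly on $[0,\kappa]$. A subnet therefore converges to a $\{0,1\}$-valued process $Y$ with $EY_A=\theta(A)/\kappa$ for all $A$. This process has constant mean $1/\kappa$, and $\theta^Y=\theta$. ∎

**Proof of the Theorem.** (a) Lemmas 1 and 3 give $\{\theta^Y:Y\text{ binary}\}=\Theta_b$. By (4), it follows that $\mathrm{BIN}=\psi(\Theta_b)$. Equation (4) also gives $\mathrm{MAX}=\psi(\Theta)$.

If $Z$ has a TCF, choose $\tau_n<\tau_{\rm up}$ increasing to $\tau_{\rm up}$. By definition, $\chi^Z$ is the limit of the TCFs of the binary processes $(\mathbf 1\{Z_t>\tau_n\})_{t\in T}$. This is the first inclusion in
$$\mathrm{TCF}\subset\overline{\mathrm{BIN}}^{\,\rm seq}\subset\overline{\mathrm{BIN}}\subset\mathrm{TM}\subset\mathrm{MAX}\subset\mathrm{TCF}_\infty\subset\mathrm{TCF}.$$
The third holds because $\mathrm{TM}$ contains $\mathrm{BIN}$ by Lemma 1 and (4), and is closed by Lemma 2. The others are immediate from the definitions.

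(b) Independent unit Fréchet variables have TCF $\mathbf 1\{s=t\}$. A binary process with this TCF would give infinitely many almost surely disjoint events $\{Y_t=1\}$, each of probability $p>0$. This is impossible.

(c) If $T$ is finite, then $\Theta=\Theta_b$, and (a) applies. ∎

## 4. Consequences

The proof is complete, and nothing in this section is needed for it.

First, the compactness of $\Theta$ and the existence of TM processes, which [3] takes as inputs, now follow in a few lines. These facts are due to [11], and for finite $T$ they go back to Schlather and Tawn [9].

**Corollary 4.** *Every $\theta\in\Theta$ is the extremal coefficient function of a TM process, and $\Theta$ is compact.*

*Proof.* Let $\theta=\theta^X$ and $Y^n_t=\mathbf 1\{X_t>n\}$. Then $\theta^{Y^n}\to\theta$ by (2). Apply Lemma 1 to each $Y^n$, and Lemma 2 to the resulting sequence. This proves the first claim. Lemma 2 now says that every net in $\Theta$ has a subnet converging in $\Theta$. ∎

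Second, [3] deduces from the theorem that TCFs can be characterized by affine inequalities. This also needs no complete alternation. The finite-dimensional cone used below is the one in [2].

**Corollary 5.** *A function $\chi:T\times T\to\mathbb R$ is a TCF if and only if $\chi(t,t)=1$ for all $t$, and*
$$\sum_{s,t\in M}a_{st}\,\chi(s,t)\ge0$$
*for every $M$ and every real matrix $(a_{st})$ satisfying $\sum_{s,t\in L}a_{st}\ge0$ for all $L\subset M$.*

*Proof.* For $\chi=\chi^Y$ with $Y$ binary, the sum equals $p^{-1}E\sum a_{st}Y_sY_t\ge0$. The conditions are closed, so they hold on $\overline{\mathrm{BIN}}=\mathrm{TCF}$.

Conversely, fix $M$. Farkas' lemma says that a vector lies in a finitely generated cone if every linear functional that is nonnegative on the generators is nonnegative on that vector. Hence $\chi|_{M\times M}=\sum_{L\subset M}w_L\mathbf 1_{L\times L}$ with all $w_L\ge0$. The diagonal condition gives $\sum_{L\ni t}w_L=1$ for each $t\in M$.

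Choose a random set $S\subset M$ with $P(S=L)$ proportional to $w_L$. Put $Y_t=\mathbf 1\{t\in S\}$ for $t\in M$. Outside $M$, put $Y_t=Y_{t_0}$ for a fixed $t_0\in M$. Then $Y$ is binary and $\chi^Y=\chi$ on $M\times M$. Since $M$ was arbitrary, $\chi\in\overline{\mathrm{BIN}}=\mathrm{TCF}$. ∎
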